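\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Exact state complexity of returning and reversible graph-walking automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph-walking automaton (GWA) is a finite automaton whose head moves along the edges of a labelled graph. Martynova and Okhotin found how many states are needed to make an $n$-state GWA with $k$ directions returning, halting or reversible, up to additive terms of order $n+k$. This paper determines these numbers for all $n \geq 1$ and $k \geq 3$, exactly in three cases and to within one state in the fourth. In the worst case, a returning automaton needs exactly $2nk+n$ states. An automaton that is both returning and halting needs exactly $4nk$ states, and so does a reversible automaton. A halting automaton needs at least $2nk$ states, one fewer than the known upper bound, and $2nk$ is exact if some direction never occurs at the initial node. All lower bounds use the same witness automata, over a signature independent of $n$.
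\end{abstract}

\tableofcontents
\sloppy

\section{Introduction}

A graph-walking automaton (GWA) has finitely many states and one head, which travels over a labelled undirected graph. The model comes from the study of robots in mazes, where Budach~\cite{Budach} proved that no finite automaton explores every maze. It also provides a common notation for two-way finite automata (2DFA), tree-walking automata and space-bounded machines.

Every GWA can be made \emph{halting}, so that it never loops; \emph{returning}, so that it accepts only at the initial node; and \emph{reversible}. The constructions rest on Sipser's~\cite{Sipser_halting} traversal of the tree of configurations, which Lange, McKenzie and Tapp~\cite{LMT} carried out reversibly. Kunc and Okhotin~\cite{KO} extended it to all GWA, using $O(nk)$ states for an automaton with $n$ states and $k$ directions. Martynova and Okhotin~\cite{MO} reduced the constant factors and proved that they are optimal as both $n$ and $k$ grow. Their bounds appear to be the best known for GWA. They leave gaps of order $n+k$, and the lower bounds are void for $k=3$ and for $n=1$. For 2DFA, Arif~\cite{Arif1,Arif2} has recently shown that complementation and halting take exactly $4n-3$ states for $n \geq 93$, in a model that counts the accepting state, and over an alphabet growing with $n$.

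The aim of this paper is to close the gaps for GWA. The following bounds on the worst-case number of states are obtained for all $n \geq 1$ and $k \geq 3$.
\begin{center}
\begin{tabular}{l|c|c|c}
& lower bound~\cite{MO} & upper bound~\cite{MO} & this paper \\ \hline
returning & $2(n-1)(k-3)$ & $2nk+n$ & $2nk+n$ \\
halting & $2(n-1)(k-3)$ & $2nk+1$ & $2nk$ or $2nk+1$ \\
both & $4(n-1)(k-3)$ & $4nk+1$ & $4nk$ \\
reversible & $4(n-1)(k-3)-1$ & $4nk+1$ & $4nk$
\end{tabular}
\end{center}
For halting automata, the value is exactly $2nk$ over signatures in which some direction is absent from all initial labels. For unrestricted signatures the last state is left undecided. The condition $k \geq 3$ cannot be dropped: with two directions, a connected graph is a path or a cycle, and two extra states are enough for returning.

Section~\ref{s:upper} saves one state in the known constructions. The rest of the paper is devoted to lower bounds.

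Section~\ref{s:gate} defines the witness automaton and a subgraph called a \emph{gate}, which has the purpose that the diode has in~\cite{MO}. A gate is chosen so that the simulating automaton can come out of it in as few states as possible. This is Sipser's~\cite{Sipser_sweeping} method of generic strings, applied to two-way automata by Kapoutsis~\cite{Kapoutsis} and, in algebraic form, by Arif~\cite{Arif1,Arif2}.

Section~\ref{s:count} shows that if a backward traversal of a gate can end in $r$ different states, then the automaton has at least $2nkr$ states. Counting the visits to one node of one graph gives only $(2k-1)nr$. The remaining states are found by comparing three graphs, whose parts are chosen by the minimax theorem.

Returning automata need $n$ further states, which are found in Section~\ref{s:ret}. The bounds for the other three classes follow in Sections~\ref{s:halt}--\ref{s:rev} from estimates of $r$.

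\section{Graph-walking automata and their subclasses}

The definitions are those of Kunc and Okhotin~\cite{KO}, as used in~\cite{MO}.

\begin{definition}
A \emph{signature} specifies a finite set $D$ of directions with an involution $d \mapsto -d$, a finite set $\Sigma$ of labels, a non-empty set $\Sigma_0 \subseteq \Sigma$ of initial labels, and a set $D_a \subseteq D$ for each $a \in \Sigma$.

A \emph{graph} over it has a finite set of nodes, an initial node $v_0$ and a labelling $\lambda$, with $\lambda(v) \in \Sigma_0$ exactly for $v=v_0$. A node $v$ has a neighbour $v+d$ exactly for $d \in D_{\lambda(v)}$, and $(v+d)+(-d)=v$.
\end{definition}

The elements of $D_{\lambda(v)}$ are called the \emph{ports} of $v$. A move in the direction $d$ leaves one node by its port $d$ and enters the next by its port $-d$. The case $-d=d$ is allowed.

\begin{definition}
A \emph{graph-walking automaton} $(Q,q_0,F,\delta)$ has a finite set of states $Q$, an initial state $q_0$, acceptance conditions $F \subseteq Q \times \Sigma$, and a partial function $\delta$ that maps pairs $(q,a) \notin F$ to $Q \times D_a$. Its computation starts in the configuration $(q_0,v_0)$ and passes from $(q,v)$ to $(q',v+d)$ if $\delta(q,\lambda(v))=(q',d)$. It accepts in $(q,v)$ if $(q,\lambda(v)) \in F$. Automata accepting the same graphs are \emph{equivalent}.
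\end{definition}

\begin{definition}
An automaton is \emph{halting} if none of its computations is infinite, and \emph{returning} if $F \subseteq Q \times \Sigma_0$. It is \emph{reversible} if
\begin{itemize}
\item all transitions into any given state use the same direction;
\item on each label, at most one transition leads to any given state;
\item it is returning, with at most one accepting state for each initial label.
\end{itemize}
\end{definition}

\section{Upper bounds}\label{s:upper}

Two of the known upper bounds are used as they are.

\begin{theorem}[Martynova and Okhotin~\cite{MO}]\label{t:known}
Every $n$-state GWA with $k$ directions has an equivalent returning automaton with $2nk+n$ states and an equivalent halting automaton with $2nk+1$ states.
\end{theorem}

The halting and the reversible automata of~\cite{MO} have a separate initial state. The next theorem uses the same kind of traversal, but starts it in a state that has no other use at the initial node.

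\begin{theorem}\label{t:upper}
Every $n$-state GWA with $k \geq 1$ directions has an equivalent reversible and halting automaton with $4nk$ states. If some direction belongs to no $D_{a_0}$ with $a_0 \in \Sigma_0$, then it also has an equivalent halting automaton with $2nk$ states.
\end{theorem}

\begin{proof}
Let $A=(Q,q_0,F,\delta)$. For an input graph, define a directed graph $\Gamma$ whose vertices are the configurations $(q,v)$ and the triples $(q,d,v)$ with $d \in D_{\lambda(v)}$. It has an arc from $(q,d,v)$ to $(q,v+d)$, called a \emph{wire}. It also has an arc from $(p,v)$ to $(q,d,v)$ whenever $\delta(p,\lambda(v))=(q,d)$ and $(p,v) \neq (q_0,v_0)$. All out-degrees are at most one, so a component containing a sink is a tree and has no other sink. The initial configuration and all accepting configurations are sinks.

Order the arcs at each vertex cyclically, in a way that depends on the node only through its label. Consider the walk that ignores orientation and leaves each vertex by the arc following the one it arrived by. This rule permutes the traversals of arcs. Hence the walk is periodic, and on a tree it traverses each arc once in each direction per period.

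The walk can be performed with $2nk$ states. The state $(q,d,\rightarrow)$ is entered in the direction $d$, after following a wire, and $(q,d,\leftarrow)$ is entered in the direction $-d$, after going against one. Between two wires the walk stays at one node. Thus, for each label $a$, it gives a bijection $\tau_a$ from the states in which such a node can be entered onto those in which it can be left.

On an initial label $a_0$ on which $A$ accepts or rejects immediately, the new automata do the same and have no other behaviour. Otherwise, let $\delta(q_0,a_0)=(q_1,d_1)$, $t=(q_1,d_1,\rightarrow)$ and $s=\tau_{a_0}^{-1}(t)$. Then $A$ accepts if and only if the component of $(q_1,d_1,v_0)$ contains an accepting configuration. The walk that leaves $v_0$ in the state $t$ completes its period on reaching $(s,v_0)$. This is not an arrival at a sink, because the walk leaves a sink against a wire.

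The halting automaton follows the walk, accepts on arriving at an accepting configuration, and rejects in $(s,v_0)$. By the assumption on the signature, one of its states is never entered at $v_0$. This state is made initial, with a transition to $t$ on $a_0$.

The reversible automaton has states $(x,i)$, where $x$ is a state of the walk and $i \in \{1,2\}$. On a label $a$ it applies $\tau_a$ to $x$. It switches $i$ if $x=(q,d,\rightarrow)$, $(q,a) \in F$ and $-d$ is the least element of $D_a$ in some fixed order. These transitions are injective. On $a_0$, the transitions from $(s,1)$ and $(s,2)$ are deleted, and $(s,2)$ is made accepting. The initial state is $((q_0,d_0,\rightarrow),2)$ for a fixed direction $d_0$, and its transition on $a_0$ is redefined to lead to $(t,1)$. No other transition on $a_0$ leads there, so the automaton is reversible.

After the first step, $i$ is switched exactly once during the period if $A$ accepts, and never otherwise. In the first case the component does not contain the sink $(q_0,v_0)$. Hence, in both cases, the redefined transition is not used again. The automaton stops at the end of the period and accepts if and only if $A$ does.
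\end{proof}

\section{Construction of a ``gate''}\label{s:gate}

Fix any set $D$ of $k \geq 3$ directions with any involution, and a direction $d_0 \in D$. All lower bounds are proved for the following automaton.

\begin{definition}
The signature $S_D$ has labels $m_e$, $c^+_{e,f}$ and $c^-_{e,f}$, for $e,f \in D$ with $e \neq f$, each with all $k$ ports. It also has a label $t_d$ with the single port $d$, for each $d \in D$; the initial label $a_0$ with the single port $d_0$; and a label $a_{acc}$ with the single port $-d_0$.

For $n \geq 1$, the automaton $A_n$ has states $0,\ldots,n-1$, starts in $0$, and has one acceptance condition $(0,a_{acc})$. Its transitions are
\begin{align*}
\delta(0,a_0)&=(0,d_0), & \delta(q,m_e)&=(q,e), \\
\delta(n-1,c^+_{e,f})&=(0,f), & \delta(q,c^+_{e,f})&=(q+1,e) \quad \text{for } q<n-1, \\
\delta(0,c^-_{e,f})&=(0,f), & \delta(q,c^-_{e,f})&=(q-1,e) \quad \text{for } q>0.
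\end{align*}
\end{definition}

From now on, $B$ is an automaton equivalent to $A_n$, and $Q$ is its set of states.

A \emph{fragment} is like a graph, but it does not use $a_0$ and $a_{acc}$, and some of its ports may be \emph{free}. A \emph{run} of $B$ in a fragment may start in any configuration. Free ports with opposite names can be \emph{joined} by an edge. A free port $d$ is \emph{plugged} by joining it to a new node labelled $t_{-d}$; ports not mentioned in a construction are plugged. Any free port $d$ can be \emph{linked} to any free port $d'$ through two new nodes labelled $m_e$ and $m_{-d'}$, where $e \notin \{-d,d'\}$. The automaton $A_n$ passes along a link in an unchanged state.

\begin{definition}
A \emph{pipe} is a fragment with two free ports, an \emph{entrance} $-d_0$ and an \emph{exit} $d_0$, such that $A_n$, coming in by the entrance in state $0$, leaves by the exit in state $0$. Pipes joined in series form a pipe, written $xy$.

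A run \emph{crosses} a pipe \emph{forward} if it comes in by the entrance and next leaves by the exit. \emph{Backward} crossings are defined symmetrically. Let $\Phi(x)$ and $\Psi(x)$ be the sets of states in which $B$ can leave $x$ after a forward and after a backward crossing, respectively, begun in any state.
\end{definition}

Choose a pipe $g$ with the least $|\Phi(g)|+|\Psi(g)|$. Denote $\Phi=\Phi(g)$, $\Psi=\Psi(g)$ and $r=|\Psi|$.

In the fragments below, some disjoint copies of $g$ are designated as \emph{gates}. The last move of a crossing of a gate is an \emph{event}. Each gate thus has one forward event for every state in $\Phi$ and one backward event for every state in $\Psi$. An event, or a configuration outside the gates, determines all subsequent events.

\begin{lemma}\label{l:gate}
Let $x$ be a pipe, and regard the two outer copies of $g$ in $gxg$ as its only gates. Passing to the next event is a bijection from the forward events at the first gate onto the forward events at the last gate. It is also a bijection from the backward events at the last gate onto the backward events at the first.
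\end{lemma}

\begin{proof}
A crossing of $gxg$ ends with a crossing of $g$, so $\Phi(gxg) \subseteq \Phi$ and $\Psi(gxg) \subseteq \Psi$. By minimality, both inclusions are equalities. A forward crossing of $gxg$ has exactly two events, one at each gate. Hence passing to the next event gives a partial function from $\Phi$ onto $\Phi$, which must be a bijection. The backward case is symmetric.
\end{proof}

\begin{definition}
A \emph{network} is a fragment in which each gate has one end free and the other joined to a node outside the gates, and which has no other free ports. A gate with a free entrance is an \emph{input}, and a gate with a free exit is an \emph{output}. It is required that, when $A_n$ leaves an input in state $0$, the next gate it meets is an output, which it enters in state $0$. The input is said to \emph{lead} to this output.
\end{definition}

The simplest network needed is the \emph{fork}. It has a node labelled $m_e$, with the port $e$ linked to an output $o$, and with two inputs $i_1$ and $i_2$ linked to two other ports. If $o$ and $i_1$ are identified into a single gate $\gamma$, then the part following $i_2$ is called a \emph{lasso}. In a lasso, $A_n$ loops.

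An event is \emph{periodic} if the run starting from it comes back to it.

\begin{lemma}\label{l:lasso}
In a fragment without free ports, let a gate $\eta$ be followed by a lasso with the gate $\gamma$.
\begin{enumerate}
\item[(a)] Every event at $\gamma$ is periodic, and the run from it always crosses $\gamma$ in the same direction.
\item[(b)] Every backward event at $\eta$ is periodic.
\item[(c)] After a forward event at $\eta$, the next event exists and is at $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing $\gamma$ leaves a pipe $x$, and the runs between consecutive events at $\gamma$ are the same as in $gxg$. So (a) follows from Lemma~\ref{l:gate}.

The fork with $i_1$ plugged also has the form $gxg$. Therefore each backward event at $i_2$ is reached from a backward event at $o$, and the event just before it is at $o$ or at $i_1$. In the lasso this is an event at $\gamma$, which proves (b). Similarly, a forward event at $i_2$ leads to an event at $o$ with no event at $i_2$ in between, which proves (c).
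\end{proof}

\begin{definition}
Plug all inputs of a network. A \emph{tour} of an output $o$ is the run from a backward event at $o$ up to the next event at any output.
\end{definition}

The following lemma says that tours behave as in Sipser's traversal: they examine exactly those inputs from which $A_n$ could have come.

\begin{lemma}\label{l:tour}
In every network, the following statements hold.
\begin{enumerate}
\item[(a)] Every tour of an output $o$ ends with a forward event at $o$.
\item[(b)] All tours together enter each configuration outside the gates at most once.
\item[(c)] If an input $i$ leads to $o$, then every tour of $o$ crosses $i$, every backward event at $i$ lies on such a tour, and no other tour crosses $i$.
\end{enumerate}
\end{lemma}

The main point is (a). Copies of the network are arranged on a torus, so that $A_n$ moves along a row, whereas a run that strays to another output drifts across the rows and misses its destination. The use of factorial lengths to mislead a periodic run is taken from~\cite{MO}.

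\begin{proof}
Plug the inputs and attach a lasso to every output, obtaining a fragment $G$. By Lemma~\ref{l:lasso}(b), every tour starts with a periodic event. Hence it is finite and ends with a forward event at some output. Two tours with the same last event lie on the same periodic run, and so coincide. Since a finite tour cannot repeat a configuration outside the gates, (b) follows.

To prove (a), suppose that the tour starting at $o$ in a state $\psi$ ends at $o' \neq o$. Let $\gamma$ and $\gamma'$ be the gates in the lassos of $o$ and $o'$. By Lemma~\ref{l:lasso}(c), the periodic run containing this tour crosses $\gamma'$.

Let $K=|Q|$, $p=2K+3$ and $p'=K!\,p$. Take copies $G_{x,y}$ of $G$ for $(x,y) \in \mathbb{Z}_p \times \mathbb{Z}_{p'}$. Redirect the edge at the exit of $\gamma$ in $G_{x,y}$ into $G_{x+1,y}$, and the edge at the exit of $\gamma'$ into $G_{x,y+1}$. Runs in the resulting fragment $\widehat G$ project to runs in $G$. Let $\widehat\gamma$ be the copy of $\gamma$ in $G_{0,0}$, and let $\widehat o$ be the copy of $o$ in $G_{K+2,0}$.

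\begin{claim}\label{c:torus}
If a run in $\widehat G$ starts with an event at $\widehat\gamma$ and later crosses $\widehat o$, then its projection never crosses $\gamma'$, and its first crossing of $\widehat o$ is backward.
\end{claim}

By Lemma~\ref{l:lasso}(a), the projection is periodic. In its least period it crosses $\gamma$ some number $a \leq K$ of times and $\gamma'$ some number $b \leq K$ of times, each gate in one direction only. Assume $b \geq 1$. When the run crosses $\widehat o$, the number of crossings of $\gamma'$ made so far is $jp'$ for some $j \geq 0$. The same number has been made after $jp'/b$ full periods, so these two moments are less than a period apart. As $p$ divides $jp'/b$, the number of crossings of $\gamma$ is within $K$ of a multiple of $p$. The run starts with $x \in \{0,1\}$, so now $x \in \{-K,\ldots,K+1\}$ modulo $p$. This excludes $x=K+2$, and therefore $b=0$.

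In $G$, the gate $o$ separates its lasso from the rest, so the projection crosses $o$ alternately backward and forward, beginning with a backward crossing. Neither $\gamma$ nor $\gamma'$ is crossed between a backward crossing and the next forward one, so both take place in the same copy of $o$. This proves the claim.

Now detach the entrance of $\widehat o$ and the exit of $\widehat\gamma$. To the two ports from which they were detached, join new copies $o^*$ and $\gamma^*$ of $g$, respectively, with their outer ends plugged. Since $A_n$ goes from $\widehat o$ to $\widehat\gamma$ along the row $y=0$, Lemma~\ref{l:gate} applies. It gives a run from a backward event at $\widehat\gamma$ that ends with the backward event at $\widehat o$ in the state $\psi$.

In this run, take the first event at $\widehat o$ or $o^*$, and the last event at $\widehat\gamma$ or $\gamma^*$ before it. The part between them is also a run in $\widehat G$. By Claim~\ref{c:torus}, it ends with a backward crossing of $\widehat o$, which is then the final event of the whole run, in the state $\psi$. By the same claim, the periodic run in $G$ through this event never crosses $\gamma'$. This contradiction proves (a).

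For (c), plug all free ports except those of $i$ and $o$. By Lemma~\ref{l:gate}, the runs from the backward events at $o$ reach all backward events at $i$, one each, before crossing $o$ again. By (a), these runs are initial parts of the tours of $o$. Distinct tours share no event, so no other tour crosses $i$.
\end{proof}

\section{Counting the states at a node}\label{s:count}

This section proves that $|Q| \geq 2Nk$, where $N=nr$. The networks used here consist of one node with fragments of the following kinds attached to its ports.

\begin{definition}
A \emph{feeder} is a fragment with inputs numbered $0,\ldots,n-1$ and one more free port, its \emph{root port}. From the input $q$, the automaton $A_n$ leaves by the root port in state $q$.

A \emph{branch} is a fragment with some outputs and a root port. When $A_n$ comes in by the root port in the states $0,\ldots,n-1$, it enters $n$ different outputs, each in state $0$. These are the \emph{main outputs}, numbered accordingly.

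In both cases, the node with the root port, called the \emph{root}, lies outside the gates.
\end{definition}

Both exist with any root port. For a feeder, pass the input $q$ through $q$ nodes labelled $c^+_{e,f}$, and merge the $n$ paths at nodes labelled $m_e$. For a branch, take a chain of $n$ nodes labelled $c^-_{e,f}$ and link their ports $f$ to outputs.

Join a branch $X$ to a feeder. By Lemma~\ref{l:tour}, each of the $N$ tours of the main outputs leaves $X$ by the root port before its next event, and they first do so in $N$ distinct states. These states depend only on $X$; denote their set by $P(X)$.

If $B$ comes into $X$ by the root port in a state $s$ and leaves by it without crossing a gate, let $\rho_X(s)$ be the state in which it leaves. Two branches $X$ and $Z$ with opposite root ports form a network $XZ$. Let $M(X,Z)$ be the set of states in which its tours pass from $X$ to $Z$.

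\begin{lemma}\label{l:reply}
If $X$ and $Z$ are branches with opposite root ports, then $\rho_X$ is defined and injective on $P(Z)$, and $\rho_X(P(Z))$ is disjoint from $P(X)$.
\end{lemma}

\begin{proof}
In $XZ$, a tour that starts in $Z$ and passes to $X$ comes back, by Lemma~\ref{l:tour}(a). By Lemma~\ref{l:tour}(b), all passages from $X$ to $Z$ use distinct states.
\end{proof}

So $2N$ states enter a node labelled $m_e$ by each port other than $e$, while only $N$ are guaranteed at the port $e$. To make up for this, three labels are compared. The difficulty is that $B$ may learn the label and then reuse the states that this label does not need.

A \emph{pair for the port $d$} is an ordered pair of branches with the root port $-d$. For pairs $x=(X,X')$ and $z=(Z,Z')$ for opposite ports, define
\[
h(x,z)=|\rho_X(P(Z')) \cap M(X,Z)|.
\]

Take any three distinct directions $d_1,d_2,d_3$, and split $D$ into the classes $C_1=\{d_1\}$, $C_2=\{d_2\}$ and $C_3=D \setminus \{d_1,d_2\}$. Let a pair $x_d=(X_d,X'_d)$ be given for every port $d$. For $j=1,2,3$, the network $H_j$ has a node $v$ labelled $m_{d_j}$, with $X'_d$ at each port $d \in C_j$ and $X_d$ at each other port.

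For $d \in C_j$, remove $X_d$ from the two networks other than $H_j$, taken in the order of their numbers. What remains are two branches with the root $v$ and the root port $d$. Denote this pair by $z_d=(Z_d,Z'_d)$, and note that it does not depend on $x_d$. Finally, let
\[
U_d=P(X'_d), \qquad V_d=P(X_d) \cup \big(\rho_{X_d}(P(Z'_d)) \cap M(X_d,Z_d)\big),
\]
and $U=\bigcup_d U_d$, $V=\bigcup_d V_d$. By construction:
\begin{itemize}
\item[$(*)$] For $d \in C_j$, tours enter $v$ by the port $d$ in all states of $U_d$ in $H_j$, and in all states of $V_d$ in both of the other networks.
\end{itemize}

\begin{lemma}\label{l:count}
The pairs $x_d$ can be chosen so that $|U \cup V| \geq 2Nk$. In particular, $|Q| \geq 2nkr$.
\end{lemma}

A state counted twice at one end of an edge yields an additional state at the other end. Losses and gains thus form a zero-sum game on each edge, and the pairs are chosen by optimal strategies in these games.

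\begin{proof}
The first step is to show that, for any choice of pairs,
\begin{equation}\label{e:count}
|U \cup V| \geq 2Nk+\sum_{d \in D}\big(h(x_d,z_d)-h(z_d,x_d)\big).
\end{equation}
The sets $U_d$ are pairwise disjoint, by Lemma~\ref{l:tour}(b) applied to a node with $X'_d$ at every port $d$. So $|U|=Nk$. For any two ports, one of the three classes contains neither of them, so the sets $V_d$ are pairwise disjoint by $(*)$ and Lemma~\ref{l:tour}(b). By Lemma~\ref{l:reply}, $|V_d|=N+h(x_d,z_d)$.

Let $s \in U_d \cap V_{d'}$, with $d \in C_j$. Then $d' \in C_j$, for otherwise the tours of $H_j$ would enter $(s,v)$ by two different ports. Hence, by $(*)$, the configuration $(s,v)$ lies on a tour of $X_dZ_d$. Since $s \in P(X'_d)$, the state $\rho_{Z_d}(s)$ is defined, and this tour passes to $X_d$ in it. Thus $\rho_{Z_d}$ maps $U_d \cap V$ injectively into $\rho_{Z_d}(P(X'_d)) \cap M(Z_d,X_d)$. This gives $|U_d \cap V| \leq h(z_d,x_d)$, and \eqref{e:count} follows.

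Let $w(x,z)=h(x,z)-h(z,x)$. This number depends on each branch $X$ only through $\rho_X$, $P(X)$ and the set of states in which the tours of all outputs of $X$ first leave it. These data take finitely many values. So, for each $d$, the function $w$ defines a finite zero-sum game, in which the maximizer chooses a pair for the port $d$ and the minimizer a pair for the port $-d$.

By the minimax theorem~\cite{vN}, this game has a value $\omega_d$: the maximizer has a mixed strategy with expected payoff at least $\omega_d$ against every reply, and the minimizer has one with expected payoff at most $\omega_d$. Since $w(z,x)=-w(x,z)$, it follows that $\omega_{-d}=-\omega_d$, and so $\sum_d \omega_d=0$.

Choose all $x_d$ independently, by the maximizer's optimal strategies. Then $z_d$ is independent of $x_d$, and the expectation of $w(x_d,z_d)$ is at least $\omega_d$. The sum in \eqref{e:count} has a non-negative expectation, and hence is non-negative for some choice.
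\end{proof}

\section{Lower bound for returning automata}\label{s:ret}

The upper bound for returning automata in Theorem~\ref{t:known} turns out to be exact.

\begin{theorem}\label{t:ret}
For every set $D$ of $k \geq 3$ directions and every $n \geq 1$, each returning automaton equivalent to $A_n$ has at least $2nk+n$ states.
\end{theorem}

The language of $A_n$ is used only through three graphs, which play the same roles as the three graphs in~\cite{MO}. Each consists of the initial node followed by a gate $\eta$. In $G^{acc}$ the gate is followed by a node labelled $a_{acc}$, in $G^{rej}$ it is plugged, and in $G^{loop}$ it is followed by a lasso. Only $G^{acc}$ is accepted. As $B$ distinguishes $G^{acc}$ from $G^{rej}$, it crosses $\eta$ forward on all three graphs. Let $\varphi_1$ be its state after the first crossing.

\begin{lemma}\label{l:ret}
If $B$ is returning, then $r \geq 1$. If, moreover, $r=1$, then $B$ never crosses $\eta$ backward on $G^{loop}$.
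\end{lemma}

\begin{proof}
On $G^{acc}$, the last event is a backward one, and from it $B$ accepts without crossing $\eta$ again. If this is the only backward event at $\eta$, then reaching it on $G^{loop}$ would also lead to acceptance.
\end{proof}

If $r \geq 2$, then Lemma~\ref{l:count} gives $|Q| \geq 4nk > 2nk+n$. For the rest of this section, let $B$ be returning, with $r=1$. The next lemma separates the search for an accepting node from the way back.

\begin{lemma}\label{l:extra}
There is a state $\varphi_0 \neq \varphi_1$ such that, in every network:
\begin{enumerate}
\item[(a)] all forward events on tours are in the state $\varphi_0$;
\item[(b)] if an input $i$ leads to $o$, then after the forward event at $i$ in the state $\varphi_1$, the next event is a forward event at $o$ in a state other than $\varphi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the fork, let $i$ be the input that the tour crosses first, and let $i'$ be the other one. Join to the entrance of $i$ any fragment $S$ with one free port and no designated gates. By Lemma~\ref{l:gate}, the run from the backward event at the output reaches $i'$ before crossing the output again. So, having crossed $i$ backward, it crosses $i$ forward in some state $\varphi_S$. A second backward crossing of $i$ would make it loop, because $r=1$. Hence the next event is the backward event at $i'$.

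If $\varphi_S$ depended on $S$, then, with $i'$ plugged, two forward events at $i$ would lead to the same event at the output, contrary to Lemma~\ref{l:gate}. Denote the common value by $\varphi_0$. Part (a) follows by taking for $S$ a plug, or the network behind an output with all its other free ports plugged.

Replace the initial node of $G^{loop}$ with a plug. By Lemma~\ref{l:lasso}(b), the backward event at $\eta$ is periodic, so it is reached from the forward event in the state $\varphi_0$. Then $\varphi_1 \neq \varphi_0$ by Lemma~\ref{l:ret}.

For (b), plug all free ports except those of $i$ and $o$. The run from $i$ in the state $\varphi_0$ is the final part of the tour of $o$, and ends in $\varphi_0$. By Lemma~\ref{l:gate}, the run from $i$ in $\varphi_1$ crosses $o$ in another state, without crossing $i$ again. It cannot cross any other input leading to $o$, for then it would follow the tour of $o$. If it crossed another output $o'$, or an input leading to $o'$, then by Lemma~\ref{l:tour} all its later events would be at $o'$ and at inputs leading to $o'$, and it would never cross $o$.
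\end{proof}

An \emph{episode} is a run in a network from a backward event at an output, or from a forward event at an input in the state $\varphi_0$ or $\varphi_1$, up to the next event. Episodes starting at an input in $\varphi_1$ are \emph{extra}, and the others are \emph{regular}. By Lemmata~\ref{l:tour} and~\ref{l:extra}, every regular episode is a part of a tour, whereas an extra episode shares no configuration outside the gates with any tour.

Fix a direction $e$. Let $W_1$ be a node $v_1$ labelled $m_e$, with the port $e$ free and with feeders at all other ports. Choose one of these feeders, and call the $n$ extra episodes starting at its inputs \emph{selected}. Call a branch \emph{full} if its root has all $k$ ports, with a branch attached at each port other than the root port. All $Z_d$ and $Z'_d$ in Section~\ref{s:count} are full.

The proof of Theorem~\ref{t:ret} splits into two cases. In the first, the selected episodes supply $n$ states missed by Lemma~\ref{l:count}.

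\begin{lemma}\label{l:once}
Assume that, for every full branch $X$ with the root port $-e$, each selected episode in $W_1X$ passes from $W_1$ to $X$ only once. Then $|Q| \geq 2nk+n$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:count} with $d_1=-e$. Let $s_q$ be the state in which the selected episode from the input $q$ first leaves $W_1$. Having entered $Z_{d_1}$ or $Z'_{d_1}$ in the state $s_q$, the automaton stays in this branch until its next event. That event is at the main output $q$, in a state other than $\varphi_0$.

Therefore the states $s_q$ are distinct, and $(s_q,v)$ lies on no tour of $H_2$ or $H_3$. By $(*)$, the state $s_q$ is neither in $V$ nor in any $U_d$ with $d \neq d_1$. It is not in $U_{d_1}$ either, because $\rho_{Z_{d_1}}(s_q)$ is undefined. So there are $n$ states outside $U \cup V$.
\end{proof}

In the second case, a different count is made at two nodes between which $A_n$ moves back and forth. As in Arif's~\cite{Arif2} argument for strings, both the states used at a node and some states not used there are counted. The two counts add up to $2(2nk+n)-2$, and the episode that passes twice raises the sum by one, which is enough.

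\begin{lemma}\label{l:twice}
Assume that, for some full branch $X_1$, some selected episode in $W_1X_1$ passes from $W_1$ to $X_1$ at least twice. Then $|Q| \geq 2nk+n$.
\end{lemma}

\begin{proof}
Call this episode \emph{special}. Let $e_1=e$ and $e_2=-e$, and choose $f \neq e_2$ and $f' \neq -f$.

Let $W_2$ be a node $v_2$ labelled $c^+_{e_2,f}$, with the port $e_2$ free and with feeders at all ports other than $e_2$ and $f$. The port $f$ is joined to a node labelled $c^-_{-f,f'}$. The port $f'$ of that node is linked to an output, and a third port carries a feeder whose input $0$ is replaced by a plug. Thus, through the port $f$, the node $v_2$ receives the states $0,\ldots,n-2$ from $n-1$ inputs, and $A_n$ goes from $(n-1,v_2)$ to the output. Select the $n$ extra episodes of one feeder attached to $v_2$.

Let $X_2$ be any full branch with the root port $-e_2$. Both $T_1=W_1X_1$ and $T_2=W_2X_2$ are networks. So is $W_1W_2$, in which $A_n$ alternates between $v_1$ and $v_2$, increasing its state, until it leaves by the port $f$.

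Below, $\{i,j\}=\{1,2\}$. The fragments attached to the ports $d \neq e_i$ of $v_i$ are its \emph{sides}. Each side has $n$ gates, which in $T_i$ belong to $n$ different tours. Each of these tours involves at least two gates. Hence a regular episode starting in a side ends outside that side, and so does a selected episode.

The following $kn+n$ episodes in $T_i$ are \emph{counted}: the $(k-1)n$ regular episodes starting in the sides, the $n$ episodes starting at the main outputs of $X_i$, and the $n$ selected episodes. All their visits to $v_i$ are in distinct states; for the selected episodes this holds because they end at distinct outputs.

Among the counted episodes, consider the regular ones that start at an input and end in $X_i$, together with the special episode. Call them \emph{outgoing}. There are $n+1$ of them in $T_1$ and $n-1$ in $T_2$. The \emph{final state} of an outgoing episode is the state in which it passes from $W_i$ to $X_i$ for the last time. The episode is \emph{matched} if some tour of $W_1W_2$ passes from $W_i$ to $W_j$ in this state. Let $T_i$ have $a_i$ matched and $b_i$ unmatched outgoing episodes, so that
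\begin{equation}\label{e:sum}
a_1+b_1+a_2+b_2=2n.
\end{equation}
Every unmatched episode passes from $W_i$ to $X_i$ at least twice. For the special episode this is the assumption. For a regular one, the first passage is also made by a tour of $W_1W_2$.

Fix $i$. For every port $d$ of $v_i$, define a set $R_d$ of \emph{reserved} states and a network $T^d$.
\begin{itemize}
\item For $d=e_i$, let $T^d=W_1W_2$, and let $R_d$ consist of the $a_j$ final states of the matched episodes of $T_j$.
\item For $d \neq e_i$, let $Y_d$ be the branch at the port $d$ of the root of $X_j$. Let $T^d$ be $T_i$ with the side at $d$ replaced by $Y_d$, and let $R_d=P(Y_d)$. If $i=2$ and $d=f$, omit from $R_d$ the state that comes from the main output $0$.
\end{itemize}
In each case, $T^d$ differs from $T_i$ only behind the port $d$, and the tours of $T^d$ enter $v_i$ by this port in all states of $R_d$. In $T_j$, the root of $X_j$ is entered by the port $d$ in all states of $R_d$, by tours or by the special episode. So the sets $R_d$ are pairwise disjoint. Their total size is $(k-1)n+a_2$ for $i=1$, and $(k-1)n-1+a_1$ for $i=2$.

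\begin{claim}\label{c:unreserved}
Every counted episode of $T_i$ visits $v_i$ in an unreserved state. Every unmatched outgoing episode does so at least twice.
\end{claim}

An episode starting at a main output of $X_i$ first visits $v_i$ in a state $s \in P(X_i)$. For $d \neq e_i$, a tour of $T^d$ makes the same visit by the port $e_i$, so $s \notin R_d$. Also $s \notin R_{e_i}$, because $\rho_{X_j}$ is defined on $s$ by Lemma~\ref{l:reply}, and is undefined on the final states of $T_j$.

Now take a counted episode starting in a side, and let it enter $v_i$ by the port $d$ exactly $\ell_d$ times. Each such entry begins a \emph{$d$-segment}, which lasts until the next departure by the port $d$ or until the end of the episode. Every visit in a state of $R_d$ lies in a $d$-segment, and each $d$-segment has at most one such visit. Otherwise, a part of the episode that does not use the port $d$ would lead to such a visit, either from another one or from the start of the episode. In $T^d$, this part belongs to a tour or to an extra episode. It would enter, by a port other than $d$, a configuration that a tour enters by the port $d$, which is impossible.

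The episode makes $\sum_d \ell_d$ visits to $v_i$. So it suffices to find one $d$-segment with no visit in a state of $R_d$, and two such segments for an unmatched episode.

Let the episode start behind the port $d$. It ends elsewhere, so its last $d$-segment has no departure by $d$. A state in $R_d$ belongs to the tour of an output of $Y_d$ to which no input of $T^d$ leads. From such a state at $v_i$, the automaton departs by $d$ before crossing any gate, by Lemma~\ref{l:tour}. Hence the last $d$-segment has no visit in a state of $R_d$.

An unmatched episode passes to $X_i$ at least twice, so it has an $e_i$-segment. The last of these ends with the departure in the final state. If it had a visit in a state of $R_{e_i}$, then a tour of $W_1W_2$ would make the same departure, and the episode would be matched. This proves the claim.

Adding the reserved states to those given by Claim~\ref{c:unreserved} yields
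\[
|Q| \geq 2nk+a_2+b_1 \qquad \text{and} \qquad |Q| \geq 2nk-1+a_1+b_2.
\]
By \eqref{e:sum}, $2|Q| \geq 4nk+2n-1$, and since $|Q|$ is an integer, $|Q| \geq 2nk+n$.
\end{proof}

Lemmata~\ref{l:once} and~\ref{l:twice} cover all cases, and Theorem~\ref{t:ret} is proved.

\section{Lower bound for halting automata}\label{s:halt}

A halting automaton has to get out of a lasso, and this also forces $r \geq 1$.

\begin{lemma}\label{l:loop}
On $G^{loop}$, the automaton $B$ either crosses $\eta$ backward, or runs forever and visits the initial node only finitely often.
\end{lemma}

\begin{proof}
Assume that $B$ never crosses $\eta$ backward. After its forward crossing of $\eta$, it does not see the initial node, and runs as if this node were a plug. By Lemma~\ref{l:lasso}(c) and (a), this run is infinite.
\end{proof}

\begin{theorem}\label{t:halt}
For every set $D$ of $k \geq 3$ directions and every $n \geq 1$, each halting automaton equivalent to $A_n$ has at least $2nk$ states.
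\end{theorem}

\begin{proof}
By Lemma~\ref{l:loop}, $r \geq 1$, and Lemma~\ref{l:count} applies.
\end{proof}

The initial label of $S_D$ has only one port. By Theorem~\ref{t:upper}, the bound $2nk$ is therefore exact for $A_n$, and for the class of signatures with a direction absent from all initial labels.

\section{Lower bound for returning and halting automata}\label{s:both}

When both properties are required, coming back from a loop must be distinguished from coming back after acceptance. This idea is from~\cite{MO}; here it doubles $r$.

\begin{theorem}\label{t:both}
For every set $D$ of $k \geq 3$ directions and every $n \geq 1$, each returning and halting automaton equivalent to $A_n$ has at least $4nk$ states.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:loop}, the automaton crosses $\eta$ backward on $G^{loop}$. Then $r \geq 2$ by Lemma~\ref{l:ret}, and Lemma~\ref{l:count} gives $|Q| \geq 4nk$.
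\end{proof}

\section{Lower bound for reversible automata}\label{s:rev}

A reversible automaton need not be halting, but Lemma~\ref{l:loop} applies to it directly.

\begin{theorem}\label{t:rev}
For every set $D$ of $k \geq 3$ directions and every $n \geq 1$, each reversible automaton equivalent to $A_n$ has at least $4nk$ states.
\end{theorem}

\begin{proof}
Every configuration of a reversible automaton has at most one predecessor, so an infinite computation repeats the initial configuration infinitely often. By Lemma~\ref{l:loop}, the automaton crosses $\eta$ backward on $G^{loop}$. It is returning, so $r \geq 2$ by Lemma~\ref{l:ret}, and $|Q| \geq 4nk$ by Lemma~\ref{l:count}.
\end{proof}

Theorems~\ref{t:both} and~\ref{t:rev} both match the upper bound in Theorem~\ref{t:upper}.

\section{Conclusion}

For three or more directions, the state complexity is now known exactly for the transformations to returning automata, to returning and halting automata, and to reversible automata.

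For halting automata, it remains open whether the last of the $2nk+1$ states is needed when every direction occurs at some initial label. The automata $A_n$ do not need it, so a proof that it is needed would have to use other witnesses.

The proofs rely on graphs with cycles, namely the lasso and the torus in Lemma~\ref{l:tour}. They give no lower bounds for tree-walking automata, and determining the cost of halting and of reversibility on trees, as proposed in~\cite{MO}, is a natural next problem.

\end{document}
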